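\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Geo}{\mathrm{Geo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The censored six-vertex model, one particle at a time]{The censored stochastic six-vertex model,\\ one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic six-vertex model, censoring, blocking measure, second-class particle.}

\begin{document}

\begin{abstract}
Drillick and Haunschmid-Sibitz proved, by means of parabolic Kazhdan--Lusztig $R$-polynomials, that the blocking measure dominates the stochastic six-vertex model with $b_1<b_2$ started from $\bm{1}_{x>0}$, whichever vertices are censored. We give a short elementary proof in which the particles are added one at a time. Each new particle is a second-class particle and has at most a geometric number of holes to its right, while adding a particle with exactly a geometric number of holes to its right turns one blocking measure into the next. The argument also applies to the colored model.
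\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The stochastic six-vertex model of Gwa and Spohn \cite{GS92}, see also \cite{BCG16}, is a discrete-time relative of the asymmetric simple exclusion process (ASEP). Many comparison arguments for ASEP use the fact that a local update preserves the stochastic order of height functions. One of them is the censoring inequality of Peres and Winkler \cite{PW13}. A six-vertex update need not preserve this order when its two parameters satisfy $b_1+b_2>1$.

Drillick and Haunschmid-Sibitz \cite{DH26} showed that one conclusion of the censoring inequality holds nonetheless: started from its minimal state, the censored process stays stochastically below the blocking measure. From their result they recover their earlier bound on a single second-class particle \cite[Theorem 1.6]{DH24}. The point of this paper is that the implication can be reversed. The one-particle bound takes a few lines to prove, and the full theorem follows from it by induction.

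\subsection{The model}
Fix $0<b_1<b_2<1$ and put $q=b_1/b_2$. The model is a random family of edge-disjoint up-right paths in $\Z\times\Z_{\geq0}$. One path enters from below at each vertex $(x,0)$ with $x>0$, and there are no other paths. The rows are sampled from bottom to top, each of them from left to right, by the following rules.
\begin{itemize}
\item If both incoming edges of a vertex (left and bottom) are occupied, or both are empty, then the same holds for its outgoing edges (top and right).
\item A path arriving alone from below goes straight with probability $b_1$, and otherwise turns right.
\item A path arriving alone from the left goes straight with probability $b_2$, and otherwise turns up.
\end{itemize}

\begin{definition}[Censored process, \cite{DH26}]
Let $\mathcal C\subset\Z\times\Z_{\geq0}$, and change the rules so that a path arriving alone at a vertex of $\mathcal C$ always turns. Let $\eta_t(x)\in\{0,1\}$ be the occupation of the edge below $(x+t,t)$. We call $(\eta_t)_{t\geq0}$ the $\mathcal C$-censored stochastic six-vertex process started from $\eta_0=\bm{1}_{x>0}$.
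\end{definition}

We refer to ones as particles and to zeros as holes. The state space is the countable set
\[
A=\Big\{\eta\in\{0,1\}^{\Z}:\ \sum_{x\leq0}\eta(x)=\sum_{x>0}(1-\eta(x))<\infty\Big\}.
\]

\begin{definition}[Blocking measure, \cite{Lig76}]
Let $\hat\pi$ be the product measure under which site $x$ is occupied with probability $q^{-x}/(1+q^{-x})$. The blocking measure is $\pi=\hat\pi(\,\cdot\mid A)$.
\end{definition}

\begin{definition}[Stochastic domination]
The height function of $\eta$ is $h_\eta(x)=\sum_{y<x}\eta(y)$, and $\eta\leq\xi$ means that $h_\eta(x)\leq h_\xi(x)$ for all $x$. We write $\nu\preceq\mu$ if $\eta\sim\nu$ and $\xi\sim\mu$ can be coupled so that $\eta\leq\xi$ almost surely.
\end{definition}

Moving a particle to the left increases a configuration, and $\bm{1}_{x>0}$ is the least element of $A$. We write $\Geo(q)$ for the law on $\Z_{\geq0}$ that gives mass $(1-q)q^j$ to $j$.

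\subsection{Main theorem}
We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.8]{DH26}}]\label{thm:main}
For all $0<b_1<b_2<1$, all $\mathcal C\subset\Z\times\Z_{\geq0}$ and all $t\geq0$, the $\mathcal C$-censored stochastic six-vertex process started from $\bm{1}_{x>0}$ satisfies $\mathrm{Law}(\eta_t)\preceq\pi$.
\end{theorem}

As explained in \cite{DH26}, the case $b_1+b_2\leq1$ can be treated by the method of \cite{PW13}, and the case $\mathcal C=\emptyset$ by a coupling of Aggarwal \cite{Agg20}. The only earlier proof of the general case that we know of is the one in \cite{DH26}. It defines a measure $v_\lambda$ for each partition $\lambda$ through the rim decomposition of its Young diagram; the weights are normalized parabolic Kazhdan--Lusztig $R$-polynomials. A computation with nine cases shows that the updates preserve mixtures of the $v_\lambda$. The $v_\lambda$ are then shown to increase with $\lambda$ and to converge to $\pi$. That approach also yields an intertwining relation and a sharper bound on a strip, which we do not address.

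Our proof needs none of these steps. Declare the initially leftmost particle to be second class. The other particles then form a process $\zeta$ of the same kind, started from a step one site further to the right. The whole configuration is $F_L\zeta$, where $F_j$ fills the hole that has $j$ holes to its right, and $L$ records the place of the second-class particle. Given $\zeta$, the variable $L$ is dominated by $G\sim\Geo(q)$. By induction, $\zeta$ is dominated by a sample $\xi$ of a shifted blocking measure. Filling a hole is monotone, so
\[
F_L\zeta\leq F_G\,\xi,
\]
and summing a geometric series shows that the right-hand side has law $\pi$. The comparison is made only at the final time, so the updates do not have to be monotone.

Both ingredients of this induction have earlier sources. The bound on $L$, together with the idea of conditioning on the other particles, is due to Drillick and Haunschmid-Sibitz \cite[Theorem 1.6]{DH24}; for ASEP see Bal\'azs and Sepp\"al\"ainen \cite[Lemma 4.1]{BS10}. Filling a geometrically chosen vacancy is the basic step of the $q$-shuffle, which Gnedin and Olshanski \cite{GO10} use to sample Mallows permutations. Adams, Bal\'azs and Jay \cite{ABJ23} relate consecutive blocking measures through the label of a second-class particle. Our contribution is the induction that combines these ideas. Everything it uses is proved below.

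\subsection{Organization of the paper}
Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a statement about finitely many updates, which is proved in Section~\ref{sec:adding}. Section~\ref{sec:further} records some extensions and is not needed for the main theorem.

\section{Proof of the main theorem}\label{sec:main}

As in \cite[Section 2]{DH26}, we begin by reading each vertex as an update of two neighboring sites.

\begin{definition}\label{def:update}
Consider a configuration on $\Z$ with entries in a totally ordered set. The \emph{update at $k$} exchanges the entries at $k$ and $k+1$ with probability $b_1$ if the left one is smaller, and with probability $b_2$ if the left one is larger. We write $P_k$ for its action on measures.
\end{definition}

\begin{proposition}\label{prop:finite}
Almost surely $\eta_t\in A$, and the law of $\eta_t$ is a limit in total variation of measures of the form $P_{k_n}\cdots P_{k_1}\delta_{\bm{1}_{x>0}}$.
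\end{proposition}

\begin{proof}
Assign the left and top edges of the vertex $(x,s)$ to the site $x-s-1$, and its bottom and right edges to the site $x-s$. The two endpoints of an edge assign it to the same site. During the sampling, record at each site the occupation of its most recently determined edge. After $t$ rows the record is $\eta_t$. A path that turns stays at its site, and a path that goes straight changes site. Hence a censored vertex leaves the record unchanged, and an uncensored vertex $(x,s)$ performs the update at $x-s-1$.

Define $\eta_t^M$ using the same randomness as $\eta_t$, but with all vertices $(x,s)$, $x>M$, censored as well. No path visits a vertex with $x\leq0$, so the law of $\eta_t^M$ is a finite product of the stated form. It remains to show that almost surely $\eta_t^M=\eta_t$ for large $M$.

Suppose that in some row all bottom edges far enough to the right are occupied, as is the case in row $0$. In that region, a vertex with empty left edge gets an occupied right edge with probability at least $1-b_1$. Once a horizontal edge there is occupied, all later vertices of the row have four occupied edges. By induction on the row, almost surely all vertices far enough to the right in the first $t$ rows have four occupied edges. Censoring these vertices changes nothing.
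\end{proof}

It is therefore enough to prove the following statement, which is \cite[Theorem 2.6]{DH26}.

\begin{theorem}\label{thm:finite}
For all $k_1,\dots,k_n\in\Z$ we have $P_{k_n}\cdots P_{k_1}\delta_{\bm{1}_{x>0}}\preceq\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:finite}, each approximating measure in Proposition~\ref{prop:finite} has a coupling with $\pi$ supported on $\{(\eta,\xi):\eta\leq\xi\}$. These couplings are tight on the countable set $A\times A$, because their marginals converge. Any subsequential limit is a coupling of $\mathrm{Law}(\eta_t)$ and $\pi$ supported on the same set.
\end{proof}

\section{Adding one particle at a time}\label{sec:adding}

\subsection{Filling a hole}
For $a\in\Z$, let $A_a$ and $\pi_a$ be the translates of $A$ and $\pi$ by $a$ sites to the right. The least element of $A_a$ is $\bm{1}_{x>a}$. Let $|\eta|$ be the number of \emph{inversions} of $\eta$, that is, of pairs formed by a particle and a hole to its right. Every element of $A$ is reached from $\bm{1}_{x>0}$ by finitely many moves of a particle one step to the left. Each move creates one inversion and multiplies the $\hat\pi$-probability by $q$. Thus
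\begin{equation}\label{eq:pi}
\pi_a(\eta)=Z^{-1}q^{|\eta|},\qquad \eta\in A_a,
\end{equation}
where $Z$ does not depend on $a$.

\begin{definition}
Number the holes of $\zeta\in A_{a+1}$ by $0,1,2,\dots$ from right to left. Let $F_j\zeta\in A_a$ be the configuration obtained by putting a particle in hole number $j$.
\end{definition}

For example:
\[
\begin{array}{rccccccccccc}
\text{hole number}\quad&\cdots&3&2& &1& & &0& & & \\
\zeta\quad&\cdots&0&0&1&0&1&1&0&1&1&\cdots\\
F_1\zeta\quad&\cdots&0&0&1&\mathbf{1}&1&1&0&1&1&\cdots
\end{array}
\]

\begin{lemma}\label{lem:fill}
Let $a\in\Z$.
\begin{enumerate}
\item If $\zeta\leq\xi$ in $A_{a+1}$ and $j\leq j'$, then $F_j\zeta\leq F_{j'}\xi$.
\item If $\xi\sim\pi_{a+1}$ and $G\sim\Geo(q)$ are independent, then $F_G\,\xi\sim\pi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g_\eta(x)$ be the number of holes of $\eta$ in $[x,\infty)$. For $\eta\in A_a$ we have $g_\eta(x)=h_\eta(x)+a+1-x$, so on each $A_a$ the order is also the pointwise order of $g$. Hole number $j$ of $\zeta$ lies in $[x,\infty)$ exactly when $g_\zeta(x)>j$. Therefore
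\[
g_{F_j\zeta}(x)=g_\zeta(x)-\bm{1}_{g_\zeta(x)>j},
\]
which is nondecreasing in each of the integers $g_\zeta(x)$ and $j$.

(2) Fix $\eta\in A_a$. A pair $(\zeta,j)$ with $F_j\zeta=\eta$ is obtained by deleting one particle of $\eta$ and letting $j$ be the number of holes to its right. For each $i\geq0$ exactly one particle has $i$ particles to its left. Deleting it destroys $j$ inversions and creates $i$, so $|\zeta|+j=|\eta|+i$. By \eqref{eq:pi},
\[
\Pb(F_G\,\xi=\eta)=\sum_{i\geq0}Z^{-1}(1-q)\,q^{|\eta|+i}=\pi_a(\eta).\qedhere
\]
\end{proof}

\subsection{A single particle}
For $j\geq1$, a \emph{$j$-step} on $\Z_{\geq0}$ moves $j-1$ to $j$ with probability $b_1$, moves $j$ to $j-1$ with probability $b_2$, and otherwise does nothing. The next lemma is the core of \cite[Theorem 1.6]{DH24}. The proof there keeps track of laws of the form $\min(G,Y)$ with $G\sim\Geo(q)$ independent of $Y$; we express this invariant through tail probabilities.

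\begin{lemma}\label{lem:one}
Let $L$ be obtained from $0$ by a fixed finite sequence of $j$-steps, where $j$ may vary from step to step. Then $\Pb(L\geq i)\leq q^i$ for all $i\geq0$. That is, $L$ is dominated by $\Geo(q)$.
\end{lemma}

\begin{proof}
It suffices to show that the numbers
\[
D_i=q\,\Pb(L\geq i-1)-\Pb(L\geq i),\qquad i\geq1,
\]
are nonnegative. This is true when $L=0$. The only tail probability that a $j$-step changes is $\Pb(L\geq j)$, to which it adds
\[
b_1\Pb(L=j-1)-b_2\Pb(L=j)=b_2(D_j-D_{j+1}).
\]
So the step replaces $D_j$ by $(1-b_2)D_j+b_2D_{j+1}$, replaces $D_{j+1}$ by $b_1D_j+(1-b_1)D_{j+1}$, and fixes the other $D_i$. This preserves nonnegativity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $k_1,\dots,k_n$ and set $\nu_a=P_{k_n}\cdots P_{k_1}\delta_{\bm{1}_{x>a}}$. We prove $\nu_a\preceq\pi_a$ by downward induction on $a$; the theorem is the case $a=0$. If $a$ exceeds every $k_m$, then each update acts on two holes, and $\nu_a=\delta_{\bm{1}_{x>a}}\preceq\pi_a$. Assume now that $\nu_{a+1}\preceq\pi_{a+1}$.

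\smallskip
\emph{Step 1: a second-class particle.}
Apply the updates at $k_1,\dots,k_n$ to the configuration
\[
\cdots\ 0\ \ 0\ \ {*}\ \ 1\ \ 1\ \cdots
\]
with $*$ at site $a+1$, where the symbols are ordered by $0<{*}<1$. If we replace $*$ by $0$ throughout, or by $1$ throughout, the resulting process still follows Definition~\ref{def:update}. Indeed, two entries either keep their strict order or become equal, and in the latter case their exchange is invisible.

Let $\zeta_m$ be the configuration after $m$ updates with $*$ replaced by $0$, and let $L_m$ be the number of the hole of $\zeta_m$ in which $*$ sits. Replacing $*$ by $1$ instead gives $F_{L_m}\zeta_m$. Hence
\[
\zeta_n\sim\nu_{a+1},\qquad F_{L_n}\zeta_n\sim\nu_a,\qquad L_0=0.
\]

\emph{Step 2: conditioning on the other particles.}
Take independent uniform random variables $U_1,\dots,U_n,V_1,\dots,V_n$ on $[0,1]$. Decide the $m$th update by comparing its exchange probability with $U_m$ if at least one of its two entries is a $1$, and with $V_m$ otherwise. A $1$ treats $*$ and $0$ alike, so $(\zeta_0,\dots,\zeta_n)$ is a function of $U=(U_1,\dots,U_n)$.

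Condition on $U$. An update that involves a $1$ does not change the order of $*$ among the zeros, so $L_m=L_{m-1}$. In any other update, the sites $k_m$ and $k_m+1$ are the holes numbered $j$ and $j-1$ of $\zeta_{m-1}$, for some $j\geq1$ determined by $U$. Then $L_m$ is obtained from $L_{m-1}$ by a $j$-step driven by $V_m$. Since the $V_m$ are independent of $U$, Lemma~\ref{lem:one} gives $\Pb(L_n\geq i\mid U)\leq q^i$. Consequently
\begin{equation}\label{eq:conditional}
\Pb(L_n\geq i\mid\zeta_n)\leq q^i\qquad\text{for all }i\geq0.
\end{equation}

\emph{Step 3: the coupling.}
By \eqref{eq:conditional}, we can sample $G\geq L_n$ whose conditional law given $\zeta_n$ is $\Geo(q)$. By the induction hypothesis, we can sample $\xi\sim\pi_{a+1}$ with $\xi\geq\zeta_n$, and we do so conditionally independently of $(L_n,G)$ given $\zeta_n$. The conditional law of $G$ given $(\zeta_n,\xi)$ is then still $\Geo(q)$, so $G$ and $\xi$ are independent. The two parts of Lemma~\ref{lem:fill} give
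\[
F_{L_n}\zeta_n\leq F_G\,\xi\qquad\text{and}\qquad F_G\,\xi\sim\pi_a .
\]
Thus $\nu_a\preceq\pi_a$.
\end{proof}

\section{Further applications}\label{sec:further}

\subsection{Inhomogeneous weights}
Theorem~\ref{thm:main} remains true if each vertex $v$ has its own deterministic parameters $(b_1,b_2)=(q\beta_v,\beta_v)$, with $\beta_v\in[0,1]$ and $q\in(0,1)$ fixed. Indeed, the proof of Lemma~\ref{lem:one} uses only that $b_1=qb_2$ and $b_2\in[0,1]$ at each step, and in Proposition~\ref{prop:finite} the lower bound $1-b_1$ can be replaced by $1-q$. Censoring $v$ amounts to taking $\beta_v=0$.

\subsection{The colored model}
Definition~\ref{def:update} also applies when every site carries its own color $c\in\Z$. In this setting the argument bounds the whole inversion table of the resulting permutation.

\begin{proposition}
Start with color $x$ at site $x$ for every $x\in\Z$, and apply the updates at $k_1,\dots,k_n$. Let $L^{(c)}$ be the number of colors smaller than $c$ that end up to the right of color $c$. Then there is a coupling with independent $\Geo(q)$ variables $(G_c)_{c\in\Z}$ such that $L^{(c)}\leq G_c$ for all $c$.
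\end{proposition}

\begin{proof}
Fix $c$ and repeat Step 2 of Section~\ref{sec:proof}, with color $c$ in the role of $*$, using $U_m$ exactly when the $m$th update involves a color larger than $c$. Then $U$ determines the trajectory of each color larger than $c$, and hence determines $(L^{(d)})_{d>c}$. Given $U$, the variable $L^{(c)}$ arises from $0$ by a fixed sequence of $j$-steps. By Lemma~\ref{lem:one}, the conditional law of $L^{(c)}$ given $(L^{(d)})_{d>c}$ is dominated by $\Geo(q)$.

There is a deterministic finite interval of colors outside which $L^{(c)}=0$. Inside it, sample the pairs $(L^{(c)},G_c)$ in decreasing order of $c$, each time from an ordered coupling of the above conditional law with $\Geo(q)$. Each $G_c$ is then independent of the pairs sampled before it. Sample the remaining $G_c$ independently.
\end{proof}

\end{document}
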